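\documentclass[a4paper,oneside]{amsart}
\usepackage[left=3cm,right=3cm,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Nb}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\PR}{\mathbf{PR}}
\newcommand{\lepr}{\leq_{\mathrm{pr}}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\smf}{{}^\smallfrown}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}

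\title{Punctual categoricity and finite chains of punctual degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a structure that has exactly one punctual degree but is not punctually categorical. That is, each of its punctual copies can be mapped onto every other by a primitive recursive isomorphism, yet the isomorphism cannot always be chosen to have a primitive recursive inverse. This answers a question of Melnikov and Ng. We then show that every non-empty finite linear order, and every finite product of such orders, is the poset of punctual degrees of some structure. The proofs parallel a contrast found in primitive recursive reverse mathematics: dense requirements tolerate arbitrary delays, whereas two-sided categoricity can encode any unbounded search.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

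Computable structure theory goes back to Mal'cev~\cite{Mal61} and Rabin~\cite{Rab60}. One of its oldest concerns is whether the algorithmic properties of a structure depend on its presentation. They do not if the structure is \emph{computably categorical}, meaning that any two of its computable copies are computably isomorphic. The direction of the isomorphism plays no role here, since a computable bijection can be inverted by an unbounded search.

Kalimullin, Melnikov, and Ng~\cite{KMN17} began a systematic study of what remains of the theory when unbounded search is forbidden; see the survey~\cite{BDKM19}. An infinite structure is \emph{punctual} if its domain is $\Nb$ and its operations and relations are primitive recursive. The inverse of a primitive recursive bijection need not be primitive recursive. Hence the existence of a primitive recursive isomorphism from one punctual copy of $\A$ onto another is only a preorder. The induced partial order $\PR(\A)$ is called the \emph{punctual degrees} of $\A$.

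There are thus two ways to say that $\A$ has a unique punctual presentation. One is that $|\PR(\A)|=1$. The other is that $\A$ is \emph{punctually categorical}: any two punctual copies are related by an isomorphism $f$ such that both $f$ and $f^{-1}$ are primitive recursive. The second property implies the first. Melnikov and Ng~\cite{MN19} proved the converse for undirected graphs and raised the general problem (see also~\cite{BDKM19}):
\begin{center}
\emph{If $|\PR(\A)|=1$, must $\A$ be punctually categorical?}
\end{center}

A good deal has since been learnt about the possible shapes of $\PR(\A)$. It is dense when $\A$ is finitely generated~\cite{BKMN20} or rigid~\cite{DDHMN}. Greenberg, Harrison-Trainor, Melnikov, and Turetsky~\cite{GHMT21} built a structure for which it contains an empty interval. Density also fails for $(\mathbb{Q},<)$~\cite{KoMN}, and it has been characterised for equivalence relations~\cite{KN}. Melnikov and Ng~\cite{MN20} found a rigid structure with exactly two punctual copies up to punctual isomorphism, and Hammatt~\cite{Ham24} treated larger finite numbers. By density, the two degrees of the rigid example are incomparable. To our knowledge, no structure was known whose punctual degrees are finite without being an antichain, or linearly ordered without being a singleton.

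\medskip

In this paper we answer the question of Melnikov and Ng in the negative, and we realise every non-empty finite linear order as $\PR(\A)$.

Our construction has parallels in the work of Bazhenov, Fiori-Carones, Liu, and Melnikov~\cite{BFLM} on second-order primitive recursive arithmetic. They show that categoricity of $(\mathbb{Q},<)$, stated with both $f$ and $f^{-1}$, has the full strength of unbounded search, because a copy can withhold a witness until a given computation halts \cite[\S3.2]{BFLM}. They also show that the Baire category theorem is strictly weaker. Behind this is their \emph{local delay property}: the action for a dense requirement can be put off for as long as one likes \cite[\S4.2]{BFLM}.

We withhold witnesses in the same way, and our structure also exhibits an analogue of local delay. Surjectivity of an embedding is a countable list of dense requirements with no deadlines, whereas a primitive recursive inverse sets a deadline for each of them. Our structure is self-similar, so an embedding can go on working inside a small reserve while it waits for the target to grow. However long the wait, a single step of the source then suffices to catch up. To obtain more than one degree we attach a price to this step, which a copy can pay only if it has itself been delayed.

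\medskip

The paper is organised as follows. Section~\ref{sec:prelim} contains two tools. The first is a version of $\Nb$ whose elements can be identified without delay in every punctual copy. Such structures are known from~\cite{KMN17}; we give a short proof, which also confirms a conjecture from~\cite{BGKVW}. The second is a calculus of words, modelled on Thompson's group $F$ and the diagram groups of Guba and Sapir~\cite{GS97}.

In Section~\ref{sec:streams} we define our structures and describe all of their punctual copies.

Section~\ref{sec:one} answers the question of Melnikov and Ng (Theorem~\ref{thm:one}). The only degree of our example contains infinitely many punctual isomorphism types, and isomorphisms taken together with their inverses can encode any computable function.

In Section~\ref{sec:chains} we realise every quotient of a finite Boolean lattice by a permutation group as $\PR(\A)$ (Theorem~\ref{thm:chains}). This covers finite chains and their finite products. The two-element chain strengthens the non-density theorem of~\cite{GHMT21}, since the empty interval is now the entire degree structure. Section~\ref{sec:que} lists some questions.

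\section{Preliminaries}\label{sec:prelim}

\subsection{Punctual structures}

All signatures are finite, and PR abbreviates `primitive recursive'. For punctual $\B$ and $\Cc$, write $\B\lepr\Cc$ if there is a PR isomorphism from $\B$ onto $\Cc$. An isomorphism is \emph{punctual} if both it and its inverse are PR.

It is convenient to let the domain of a punctual structure be any PR set that contains the range of a PR injection. The increasing enumeration of such a set is PR and has a PR inverse, so this changes nothing. We use the standard fact that every PR function can be computed in PR time.

A \emph{clock} is a non-decreasing unbounded PR function $\ell\colon\Nb\to\Nb$. We put
\[
\tau_\ell(k)=\min\{s:\ell(s)>k\}.
\]
A clock is \emph{fast} if there is a PR function $g$ such that $\ell(g(k))\geq k$ for all $k$.

\subsection{Natural numbers that cannot be delayed}

Fix a universal register machine $M$ with PR overhead. Thus, for every binary PR function $\varphi$ there is an $e$ such that $M$ on input $(e,y,x)$ outputs $\varphi(y,x)$, in time bounded by a PR function of $y$ and $x$. Define the PR relation
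\[
D(e,x,t)\iff M\text{ on input }(e,e,x)\text{ halts within }t\text{ steps with output }0,
\]
and let $\mathcal{N}=(\Nb;0,S,D)$, where $S$ is the successor function.

The first structure with the following property was built in \cite[Proposition~4.2]{KMN17}. Our proof is a diagonal argument in the style of Tennenbaum's theorem.

\begin{lemma}\label{lem:N}
Let $\B$ be a punctual structure whose signature includes $0,S,D$, and let $\iota$ embed $\mathcal{N}$ into the corresponding reduct of $\B$. Then $\iota$ is PR, and $\iota^{-1}$ is the restriction of a PR function.
\end{lemma}

\begin{proof}
The map $\iota$ is obtained by iterating $S^{\B}$, so it is PR. Let $\varphi(y,x)=1$ if $D^{\B}(\iota(y),\iota(x),x)$ holds, and $\varphi(y,x)=0$ otherwise. Choose an index $e$ for $\varphi$ with a PR time bound $T(y,x)$.

Suppose $x=\iota(t)$. Then $\varphi(e,x)=1$ if and only if $D(e,x,t)$. On the other hand, $D(e,x,t)$ implies $\varphi(e,x)=0$, by the choice of $e$. So $D(e,x,t)$ fails and $\varphi(e,x)=0$. The computation of $M$ on $(e,e,x)$ must therefore take more than $t$ steps. Hence $t<T(e,x)$, and $t$ can be found from $x$ by bounded search.
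\end{proof}

\begin{remark}
Bazhenov, Georgiev, Kaloci\'nski, Vatev, and Wroc{\l}awski~\cite{BGKVW} proved that a copy of $(\Nb,S)$ on which all elementary functions are PR is punctually isomorphic to the standard copy. They conjectured that the Grzegorczyk class $\mathcal{E}^2$ already suffices. This follows from Lemma~\ref{lem:N}. Indeed, $M$ has a fixed number of registers, and after $t$ steps on input $(e,e,x)$ each holds at most $e+x+t$. With a polynomial coding of tuples, the configuration at step $t$ is defined by polynomially bounded recursion. So the characteristic function of $D$ lies in $\mathcal{E}^2$.
\end{remark}

\subsection{Calculus of words}\label{sub:words}

Consider the directed graph on $\Nb\cup\{\infty\}$ whose edges, called \emph{letters}, are
\[
a_k\colon k\to k+1,\qquad b_k\colon k\to\infty,\qquad o\colon\infty\to 0\qquad(k\in\Nb).
\]
A \emph{word} is a non-empty finite path in this graph. Each letter has one \emph{rule}:
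\begin{equation}\label{eq:rules}
b_k\Rightarrow a_k\,b_{k+1},\qquad o\Rightarrow o\,b_0\,o,\qquad a_k\Rightarrow \hat a_k:=b_k\,o\,a_0a_1\cdots a_k.
\end{equation}
The two sides of each rule have the same endpoints, and each right-hand side contains some $b_j$.

A finite or infinite path $u$ determines an ordered labelled forest $T(u)$. The labels of its roots spell $u$, and the labels of the children of a node spell the right-hand side of the rule for the label of that node. We identify a node with its address, which is a finite string of numbers. Let $[u]$ be the set of infinite branches of $T(u)$, ordered lexicographically. The \emph{cone} of a node is the set of branches through it.

An \emph{expansion} of a word $u$ is a finite set $E$ of nodes of $T(u)$ that is closed under taking parents. Its \emph{leaves} are the nodes outside $E$ that either are roots or have their parent in $E$. The cones of the leaves partition $[u]$. The labels of the leaves, read from left to right, spell a word $u^E$ with the same endpoints as $u$.

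\begin{definition}
A \emph{diagram} from a word $u$ to a word $v$ is a pair $(E,E')$ of expansions of $u$ and $v$ such that $u^E$ is a prefix of $v^{E'}$. It sends the $i$th leaf $\lambda$ of $E$ to the $i$th leaf $\lambda'$ of $E'$, and each descendant $\lambda\smf p$ to $\lambda'\smf p$. This is a label-preserving injection defined on all but finitely many nodes of $T(u)$. Two diagrams from $u$ to $v$ define the same \emph{arrow} $f\colon u\to v$ if their injections agree on all but finitely many nodes. We write $\dom f=u$.
\end{definition}

An arrow $f\colon u\to v$ maps $[u]$ order-isomorphically onto an initial segment $\im f$ of $[v]$. We call $f$ \emph{invertible} if $\im f=[v]$; swapping the components of a diagram then gives its inverse. The composition $gf$ is defined by composing the injections.

If $u$ is a prefix of $v$, then $(\emptyset,\emptyset)$ defines the \emph{inclusion} $u\to v$. An arrow $g$ \emph{extends} $f$ if $f$ is obtained by precomposing $g$ with an inclusion. If $f\colon u\to v$ is invertible, $g\colon u'\to v'$, and $uu'$ is a word, then placing diagrams side by side gives the \emph{juxtaposition} $f|g\colon uu'\to vv'$.

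We now fix a coding of arrows in which the third rule of~\eqref{eq:rules} has to be paid for.

\begin{definition}
A \emph{price} is a function $c\colon\Nb\to\Nb$ such that the relation $c(k)\leq t$ is PR. Given a price $c$, a \emph{name} of an arrow $f\colon u\to v$ is the code of a tuple $(u,v,E,E',t)$ such that $(E,E')$ is a diagram for $f$, and $c(k)\leq t$ whenever $E$ or $E'$ contains a node labelled $a_k$. We use a standard coding in which the code of this tuple is greater than $t$.
\end{definition}

Every arrow has a name, the set of names is PR, and $0$ is not a name. Everything below is relative to a price $c$, which is arbitrary unless specified.

\begin{lemma}\label{lem:calc}
The following hold when arrows are given by names.
\begin{enumerate}
\item Equality of arrows is PR, and so is the passage to the least name of an arrow.
\item Composition, inversion, and juxtaposition are PR operations.
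\item For $f\colon u\to w$ and $g\colon v\to w$, the relation $\im f\subseteq\im g$ is PR. It holds if and only if $f=gh$ for some arrow $h$. This $h$ is unique and can be found primitively recursively.
\end{enumerate}
\end{lemma}

\begin{proof}
A diagram $(E,E')$ can be refined without changing its arrow in two ways. We can add a leaf to $E$ and its image to $E'$, or we can add to $E'$ a leaf that is not an image. By repeating these moves, we can enlarge either one of the components to any prescribed larger expansion $H$. Every node added in the process has a label that occurs in $H$.

For (1), refine the two diagrams so that each has as its first component the union of the original first components. They define the same arrow if and only if they now agree on the leaves, because $\lambda'\smf p=\lambda''\smf p$ implies $\lambda'=\lambda''$. The least name is found by bounded search.

To compose two arrows, refine their diagrams to the union of the two expansions of the middle word, and keep the outer components. Inversion and juxtaposition were described above.

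For (3), refine the diagrams to $(E,H)$ and $(E',H)$, where $H$ is the union of the second components. Both $u^E$ and $v^{E'}$ are prefixes of $w^H$. So $\im f\subseteq\im g$ if and only if $u^E$ is a prefix of $v^{E'}$, and in this case $(E,E')$ defines $h$. Conversely, $f=gh$ clearly gives $\im f\subseteq\im g$. Uniqueness holds because $g$ is injective on nodes.

In (2) and (3), every label occurring in the resulting expansions already occurs in one of the given expansions. Hence the largest of the given values of $t$ yields a name of the result.
\end{proof}

For an expansion $E$ of $u$, the diagram $(\emptyset,E)$ defines an invertible arrow $u^E\to u$, which we call a \emph{contraction}. Put
\[
z=b_0\,o,
\]
and call the words $a_0\cdots a_{k-1}b_k\,o$, for $k\geq0$, \emph{blocks}. The first rule of~\eqref{eq:rules} gives a contraction of each block to $z$. The second rule, applied repeatedly to the last letter, gives contractions
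\[
\gamma_d\colon z^d\to z\qquad(d\geq 1).
\]
These arrows have names with $t=0$, and such names are PR in $k$ and $d$ respectively.

\section{Transforming a punctual copy to a tuple of streams}\label{sec:streams}

\subsection{Streams and charts}

\begin{definition}
A \emph{stream} is a PR sequence $\bw=(w_s)_{s\in\Nb}$ of words starting at the vertex $0$, such that each is a prefix of the next and their union $w_\infty$ is infinite. A \emph{chart} of $\bw$ is an arrow $x\colon u\to w_s$, for some $u$ and $s$. We identify it with its compositions with the inclusions $w_s\to w_{s'}$, for $s'\geq s$.
\end{definition}

The \emph{code} of a chart is the least pair $\langle s,\nu\rangle$ such that $\nu$ names an arrow into $w_s$ representing it. By Lemma~\ref{lem:calc}, the set of codes is PR, and the code can be found primitively recursively from any such pair. The images of charts are initial segments of $[w_\infty]$. So they are linearly ordered by inclusion, and none of them is the greatest.

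\begin{definition}
A \emph{transformation} from $\bw$ to $\bv$ is a bijection $\theta$ from the charts of $\bw$ onto the charts of $\bv$ such that $\dom\theta(x)=\dom x$ and $\theta(xh)=\theta(x)h$ for every arrow $h$ into $\dom x$. We write $\bw\leq\bv$ if there is a PR transformation from $\bw$ to $\bv$. We write $\bw\approx\bv$ if there is one whose inverse is PR as well.
\end{definition}

Both relations are transitive. Deleting finitely many initial terms of a stream does not change its $\approx$-class; we call this \emph{shifting} the stream.

\begin{lemma}\label{lem:glue}
Let $(f_s)$ be a PR sequence of charts of $\bv$ such that $\dom f_s=w_s$, each $f_{s+1}$ extends $f_s$, and $\bigcup_s\im f_s=[v_\infty]$. Then $\bw\leq\bv$. If moreover there is a PR function $p$ with $[v_s]\subseteq\im f_{p(s)}$ for all $s$, then $\bw\approx\bv$.
\end{lemma}

\begin{proof}
For $x\colon u\to w_s$ put $\theta(x)=f_sx$. This map is well defined and PR, and it respects domains and composition. It is injective by the uniqueness in Lemma~\ref{lem:calc}(3).

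Let $y\colon u\to v_j$ be a chart of $\bv$. Some $\im f_s$ contains a branch outside $[v_j]$, and therefore contains $[v_j]$. By Lemma~\ref{lem:calc}(3), $y=f_sx$ for some $x$. Under the extra assumption we may take $s=p(j)$, so $x$ is found primitively recursively.
\end{proof}

\subsection{The structures}

Fix $n\geq1$ and a group $G\leq\Sym(n)$ of permutations of $\{1,\dots,n\}$.

\begin{definition}
Let $\bar\bw=(\bw^1,\dots,\bw^n)$ be a tuple of streams. The domain of $\A(\bar\bw)$ is the disjoint union of $\Nb$ and $n$ \emph{lines}, the $i$th line being the set of charts of $\bw^i$. The signature consists of the following.
\begin{enumerate}
\item A unary predicate for $\Nb$, and the symbols $0,S,D$ of $\mathcal{N}$. Outside $\Nb$, the function $S$ is the identity and $D$ is false.
\item A binary operation $x\cdot m$. It equals $xh$ if $x$ is a chart and $m\in\Nb$ names an arrow $h$ into $\dom x$. Otherwise it equals $x$.
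\item A binary operation $\delta(x,y)$. If $x$ and $y$ lie in the same line and $x=yh$, it equals the least name of $h$. Otherwise it equals $0$.
\item An $n$-ary relation $R(x_1,\dots,x_n)$. It holds if there is a $\pi\in G$ such that each $x_i$ lies in the line $\pi(i)$.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:calc}, the structure $\A(\bar\bw)$ is punctual. Let $\A_{c,G}$ denote the structure obtained when each $\bw^i$ is the stream $(z^{s+1})_{s\in\Nb}$.

\begin{lemma}\label{lem:iso}
$\A(\bar\bw)\lepr\A(\bar\bv)$ if and only if there is a $\pi\in G$ such that $\bw^i\leq\bv^{\pi(i)}$ for all $i$.
\end{lemma}

\begin{proof}
An isomorphism is the identity on $\Nb$. Two charts $x,y$ lie in the same line exactly when $\delta(x,y)\neq0$ or $\delta(y,x)\neq0$. So an isomorphism induces a permutation $\pi$ of the lines, and $\pi\in G$ because $R$ is preserved. It preserves domains, since $\delta(x,x)$ names the identity arrow of $\dom x$. It also preserves the operation $x\cdot m$. Hence it restricts to a transformation on each line.

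Conversely, suppose that $\pi\in G$ and that $\theta_i$ is a PR transformation from $\bw^i$ to $\bv^{\pi(i)}$ for each $i$. We have $x=yh$ if and only if $\theta_i(x)=\theta_i(y)h$. So the $\theta_i$, together with the identity on $\Nb$, form a PR isomorphism.
\end{proof}

\begin{proposition}\label{prop:normal}
Every punctual copy $\B$ of $\A_{c,G}$ is punctually isomorphic to some $\A(\bar\bw)$.
\end{proposition}

\begin{proof}
Use an arbitrary isomorphism with $\A_{c,G}$ to number the lines of $\B$ and to regard their elements as charts. By Lemma~\ref{lem:N}, we can translate primitively recursively between actual numbers and the numbers of $\B$. Using $\cdot$ and $\delta$, we can therefore do the following in $\B$ primitively recursively: find $\dom x$; find $xh$ from $x$ and a name of $h$; and decide whether $x=yh$ for some $h$, finding a name of $h$ if so.

Fix a line $L$ of $\B$ and an element $y_0\in L$. We define $y_s\in L$ and $w_s=\dom y_s$ by primitive recursion. Given $y_s$, let $x$ be the element of $\B$ with index $s$. If $y_s$ is not of the form $xh$, put $y_{s+1}=y_s$.

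Suppose that $y_s=xh$, where $h\colon w_s\to u$ has least name $(w_s,u,E,E',t)$. Then $u^{E'}=w_s^E\,r$ for a possibly empty path $r$. The tuple $(w_sr,u,E,E',t)$ names an invertible arrow $h'\colon w_sr\to u$ extending $h$. Put $y_{s+1}=xh'$.

In both cases $y_{s+1}$ extends $y_s$. Moreover, if $x\in L$ then $\im x\subseteq\im y_{s+1}$, because images are linearly ordered. Since there is no greatest image, the words $w_s$ have unbounded length, and they form a stream $\bw$.

Send each chart $f\colon u\to w_s$ of $\bw$ to $y_sf$. This is a PR injection into $L$ that respects domains and composition. If $x\in L$ has index $s$, then $x=y_{s+1}f$ for a unique $f$, and we can find $f$ primitively recursively. So the map is onto $L$ and has a PR inverse. Doing this for each line, and using Lemma~\ref{lem:N} on the numbers, we obtain a punctual isomorphism.
\end{proof}

\section{One punctual degree without punctual categoricity}\label{sec:one}

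\begin{theorem}\label{thm:one}
There is a punctual structure $\A$ with $|\PR(\A)|=1$ that is not punctually categorical. Moreover:
\begin{enumerate}
\item $\A$ has infinitely many punctual copies up to punctual isomorphism.
\item For every total computable $g$ there are punctual copies $\B,\Cc$ of $\A$ such that $g$ is primitive recursive in $f\oplus f^{-1}$ for every isomorphism $f\colon\B\to\Cc$.
\end{enumerate}
\end{theorem}

The structure will be $\A_{c,G}$ with $n=1$ and $c$ identically zero. We prove the lemmas for an arbitrary price, since they are needed again in Section~\ref{sec:chains}.

\subsection{Surjectivity by local delay}

Call a stream $\bw$ \emph{open} if $o$ occurs infinitely often in $w_\infty$, and \emph{sealed} otherwise. If $\bw$ is open, then $w_\infty$ splits uniquely into blocks. For a clock $\ell$ with positive values, let $\bz^\ell$ be the open stream $(z^{\ell(s)})_{s\in\Nb}$.

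\begin{lemma}\label{lem:delay}
For any two positive clocks $\ell$ and $\ell'$, we have $\bz^\ell\leq\bz^{\ell'}$.
\end{lemma}

\begin{proof}
\emph{The idea} is to keep in reserve a part of the target that looks like $z$. While the target does not grow, we subdivide the reserve, use part of it for the new letters of the source, and keep the rest. Once the target has grown, we spend the whole reserve on the next new letters of the source, and take a fresh $z$ of the target as the new reserve.

\emph{Formal proof.} We define numbers $m(s)\leq\ell'(s)$ and invertible arrows
\[
h_s\colon z^{\ell(s)}z\to z^{m(s)}.
\]
Put $m(0)=1$ and $h_0=\gamma_{\ell(0)+1}$. At stage $s+1$, let $d=\ell(s+1)-\ell(s)$, and let $I$ be the identity arrow of $z^{\ell(s)}$.

\emph{Case 1: $d>0$ and $m(s)<\ell'(s+1)$.} Put $m(s+1)=m(s)+1$ and
\[
h_{s+1}=\bigl(h_s\,(I|\gamma_d)\bigr)\,\big|\,\id_z .
\]

\emph{Case 2: otherwise.} Put $m(s+1)=m(s)$ and $h_{s+1}=h_s\,(I|\gamma_{d+1})$.

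By Lemma~\ref{lem:calc}, this is a primitive recursion on names. Let $f_s$ be the restriction of $h_s$ to the prefix $z^{\ell(s)}$, viewed as a chart of $\bz^{\ell'}$. Since $m(s)\leq\ell'(s)$, the sequence $(f_s)$ is PR. In both cases $f_{s+1}$ extends $f_s$.

Case 1 occurs infinitely often. Otherwise $m(s)$ would be eventually constant, and hence eventually smaller than $\ell'(s+1)$; every later increase of $\ell$ would then fall under Case~1. Thus $m$ is unbounded. Whenever Case 1 occurs we have $\im f_{s+1}=[z^{m(s)}]$. So the images exhaust the target, and Lemma~\ref{lem:glue} applies.
\end{proof}

Every $b_k$ in an infinite path is followed by $o$. Hence a sealed stream can be shifted into the form
\begin{equation}\label{eq:sealed}
w_s=w_0\,a_ma_{m+1}\cdots a_{\ell(s)-1},
\end{equation}
where $\ell$ is a clock and $m=\ell(0)$. For $k\geq m$, the displayed letter $a_k$ appears at stage $\tau_\ell(k)$.

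\begin{lemma}\label{lem:open}
Let $\bw$ be as in~\eqref{eq:sealed}.
\begin{enumerate}
\item There is an open stream $\bw'\leq\bw$.
\item Suppose there is a PR function $q$ such that $c(k)\leq q(\tau_\ell(k))$ for infinitely many $k$. Then there is an open stream $\bw'\approx\bw$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\hat a_k$ contains the letter $o$.

(1) We withhold each letter until its price can be paid. Let $k(s)$ be the greatest $k$ with $m\leq k\leq\ell(s)$ such that $c(j)\leq s$ whenever $m\leq j<k$. The function $k(s)$ is a clock, so the words
\[
w'_s=w_0\,\hat a_m\cdots\hat a_{k(s)-1}
\]
form an open stream. Contracting each $\hat a_j$ to $a_j$ gives arrows $w'_s\to w_s$ that have names with $t=s$. Apply Lemma~\ref{lem:glue}.

(2) We may assume that $q$ is non-decreasing. Obtain $w'_s$ from~\eqref{eq:sealed} by replacing the displayed letter $a_k$ with $\hat a_k$ whenever $c(k)\leq q(\tau_\ell(k))$. For $k<\ell(s)$ we have $\tau_\ell(k)\leq s$, so $\tau_\ell(k)$ is found by bounded search. Thus $\bw'$ is a stream, and it is open by the assumption. The contractions $w'_s\to w_s$ are invertible and have names with $t=q(s)$. Apply Lemma~\ref{lem:glue} with $p(s)=s$.
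\end{proof}

\begin{proposition}\label{prop:least}
If $\bw$ is open, then $\bw\leq\bv$ for every stream $\bv$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:open}(1) we may assume that $\bv$ is open. After shifting, $v_0$ contains a complete block. Let $\ell'(s)$ be the number of complete blocks in $v_s$. The inverses of the contractions of these blocks give arrows $z^{\ell'(s)}\to v_s$. By Lemma~\ref{lem:glue}, $\bz^{\ell'}\leq\bv$.

Let $\ell(s)$ be the number of blocks of $w_\infty$ that meet $w_s$. Contracting these blocks gives arrows $w_s\to z^{\ell(s)}$, each extending the previous one. The last block may be incomplete in $w_s$. However, the images of its visible letters do not depend on how it continues, so we can calculate them using its shortest completion. Thus the sequence of arrows is PR, and $\bw\leq\bz^\ell$. Lemma~\ref{lem:delay} now gives $\bw\leq\bz^\ell\leq\bz^{\ell'}\leq\bv$.
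\end{proof}

By Proposition~\ref{prop:least} and Lemma~\ref{lem:iso}, every $\A(\bar\bw)$ is a copy of $\A_{c,G}$.

\subsection{Coding into the inverse}

We now complete the proof of the theorem. For the second half we use the method of delayed witnesses from~\cite{BK21} and \cite[\S3.2]{BFLM}; see also~\cite{BKN26}.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\A=\A_{c,G}$, where $n=1$ and $c$ is identically zero. By Lemma~\ref{lem:open}(2), every stream is $\approx$-equivalent to an open one. So $\bw\leq\bv$ for all streams $\bw$ and $\bv$, by Proposition~\ref{prop:least}. Proposition~\ref{prop:normal} and Lemma~\ref{lem:iso} give $|\PR(\A)|=1$.

Write $x\prec y$ for the formula $\delta(x,y)\neq0\wedge\delta(y,x)=0$, which says that $\im x\subsetneq\im y$. For a punctual copy $\B$, let $W_\B(x)$ be the element $y$ of least index with $x\prec y$ if $x$ is a chart, and let $W_\B(x)=x$ otherwise. The function $W_\B$ is total and computable. If $f\colon\B\to\Cc$ is an isomorphism, then $f^{-1}(W_\Cc(f(x)))$ bounds the search for $W_\B(x)$. Therefore
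\begin{equation}\label{eq:W}
W_\B\text{ is primitive recursive in }f\oplus f^{-1}\oplus W_\Cc.
\end{equation}

We claim that every total computable $g$ is primitive recursive in $W_\B$ for some punctual copy $\B$. Fix a program for $g$, and define the clock
\[
\ell(s)=1+\max\{k\leq s:\text{for all }i<k,\text{ the computation of }g(i)\text{ halts within }s\text{ steps}\}.
\]
Let $\B=\A(\bz^\ell)$ and $t_0=0$. Given $t_i$, apply $W_\B$ to the identity chart of $z^{\ell(t_i)}$, and let $t_{i+1}$ be the first component of the code of the result. The image of the resulting chart properly contains $[z^{\ell(t_i)}]$, so $\ell(t_{i+1})>\ell(t_i)$. By induction $\ell(t_{i+1})\geq i+2$, and hence the computation of $g(i)$ halts within $t_{i+1}$ steps. The sequence $(t_i)$ is primitive recursive in $W_\B$, which proves the claim.

For (2), take this $\B$ and let $\Cc=\A((z^{s+1})_{s\in\Nb})$. In $\Cc$, a chart with code $\langle s,\nu\rangle$ is $\prec$-below the identity chart of $z^{s+2}$. So $W_\Cc$ is PR, and~\eqref{eq:W} gives (2).

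For (1), let $\Cc_1,\dots,\Cc_r$ be punctual copies of $\A$. The functions primitive recursive in $W_{\Cc_1}\oplus\dots\oplus W_{\Cc_r}$ form a uniformly computable list, so some total computable $g$ is not among them. By~\eqref{eq:W}, the copy $\B$ that the claim provides for $g$ is not punctually isomorphic to any $\Cc_j$. In particular, $\A$ is not punctually categorical.
\end{proof}

\section{Finite chains of punctual degrees}\label{sec:chains}

For $G\leq\Sym(n)$, let $2^n/G$ be the set of $G$-orbits of subsets of $\{1,\dots,n\}$. It is partially ordered by putting the orbit of $X$ below the orbit of $Y$ if $\pi X\subseteq Y$ for some $\pi\in G$.

\begin{theorem}\label{thm:chains}
There is a price $c$ such that $\PR(\A_{c,G})\cong2^n/G$ for all $n\geq1$ and $G\leq\Sym(n)$.
\end{theorem}

Call a stream $\bw$ \emph{fast} if it is sealed and $s\mapsto|w_s|$ is a fast clock. This property is unaffected by shifting, and for a stream of the form~\eqref{eq:sealed} it says that $\ell$ is fast. We shall choose $c$ so that the fast streams form one class and all other streams form another.

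\subsection{Choosing the price}

The price must be too high for every fast stream. It must also be affordable infinitely often for every other sealed stream, however slight its delays are. The next lemma adapts the argument of the union theorem of McCreight and Meyer~\cite{MM69}.

\begin{lemma}\label{lem:price}
There is a price $c$ with the following properties.
\begin{enumerate}
\item For every PR function $p$, we have $c(k)>p(k)$ for all but finitely many $k$.
\item For every clock $\ell$ that is not fast, there is a PR function $q$ such that $c(k)\leq q(\tau_\ell(k))$ for infinitely many $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_r(k)$ be the Ackermann function. It is monotone in both arguments, each $F_r$ is PR, every unary PR function is strictly bounded by some $F_r$, and the relation $F_r(k)\leq t$ is PR in $(r,k,t)$. Let $(\varphi_e)$ be the standard list of the unary partial computable functions. Say that $r=\langle e,i\rangle$ \emph{selects $k$ by time $t$} if:
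\begin{itemize}
\item $r\leq k$ and $F_r(k)\leq t$;
\item $\varphi_e(s)$ halts within $t$ steps for every $s\leq F_r(k)$; and
\item $k$ is the least $j\geq r$ such that $\varphi_e(F_r(j))\leq j$.
\end{itemize}
This relation is PR and persists as $t$ increases, and each $r$ selects at most one $k$. Let $c(k)$ be the least $t$ such that either $F_k(k)\leq t$ or some $r\leq k$ selects $k$ by time $t$. Then $c$ is a price.

(1) Fix $m$. Only finitely many $k$ are ever selected by some $r<m$. For every other $k\geq m$, both alternatives in the definition of $c$ give $c(k)\geq F_m(k)$.

(2) Choose $e$ such that $\varphi_e=\ell$ and the running time of $\varphi_e$ is PR. Let $q(s)\geq s$ be a PR bound on the running times on all inputs up to $s$. Fix $i$ and let $r=\langle e,i\rangle$. There is a $j\geq r$ with $\ell(F_r(j))\leq j$, for otherwise $k\mapsto F_r(k+r)$ would witness that $\ell$ is fast. Let $k$ be the least such $j$. Then $F_r(k)<\tau_\ell(k)$, so $r$ selects $k$ by time $q(\tau_\ell(k))$. Hence $c(k)\leq q(\tau_\ell(k))$. Since $k\geq r$ and $i$ was arbitrary, there are infinitely many such $k$.
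\end{proof}

Fix this price for the rest of the section.

\subsection{Fast streams}

\begin{lemma}\label{lem:fastiso}
If $\bw$ and $\bv$ are fast, then $\bw\approx\bv$.
\end{lemma}

\begin{proof}
For a large enough $m\geq1$ we can write $w_\infty=u\,a_ma_{m+1}\cdots$ and $v_\infty=u'a_ma_{m+1}\cdots$, where $u$ and $u'$ are words from $0$ to $m$.

A word from $0$ to $m$ that contains $o$ consists of $d\geq1$ blocks followed by $a_0\cdots a_{m-1}$. Contracting the blocks and applying $\gamma_d$ gives an invertible arrow from it to $z\,a_0\cdots a_{m-1}$. The only other word from $0$ to $m$ is $a_0\cdots a_{m-1}$, and expanding its first letter reduces it to the previous case. Hence there is an invertible arrow $h\colon u\to u'$.

Fix a name of $h$. Juxtapose $h$ with the identity arrows of the words $a_m\cdots a_k$, and restrict the results to the words $w_s$. Since $\bv$ is fast, this gives a PR sequence $(f_s)$ of charts of $\bv$. Since $\bw$ is fast, there is a PR function $p$ with $[v_s]\subseteq\im f_{p(s)}$. Apply Lemma~\ref{lem:glue}.
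\end{proof}

\begin{lemma}\label{lem:fastup}
If $\bw$ is fast and $\bw\leq\bv$, then $\bv$ is fast.
\end{lemma}

\begin{proof}
\emph{The idea} is that a PR transformation can afford to subdivide only finitely many letters of $w_\infty$, and undivided letters $a_k$ cannot fill up a subdivided letter of $v_\infty$.

\emph{Formal proof.} Write $w_\infty=u\,a_ma_{m+1}\cdots$, and let $\theta$ be a PR transformation from $\bw$ to $\bv$. For $k\geq m$, let $x_k$ be the chart of $\bw$ given by the inclusion of $u\,a_m\cdots a_k$, and put $y_k=\theta(x_k)$. Then $y_{k+1}$ extends $y_k$. Every chart of $\bw$ has the form $x_kh$, and $\theta$ is onto. So each $[v_s]$ is contained in some $\im y_k$.

Since $\bw$ is fast, the sequence $(x_k)$ is PR. Hence the code $\langle j(k),\nu(k)\rangle$ of $y_k$ is a PR function of $k$. By Lemma~\ref{lem:price}(1), there is a $k_0>m$ such that $\nu(k)<c(k)$ for all $k\geq k_0$. For such $k$, the expansions in the name $\nu(k)$ contain no node labelled $a_k$. In particular, the last root of $T(u\,a_m\cdots a_k)$ is a leaf, and it is sent to a single node $\mu_k$ of $T(v_\infty)$ labelled $a_k$. The cone of $\mu_k$ is $\im y_k\setminus\im y_{k-1}$. Thus the cones of the $\mu_k$, for $k\geq k_0$, partition a final segment $Z$ of $[v_\infty]$, and each $[v_s]$ meets only finitely many of them.

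Let $\rho$ be a root of $T(v_\infty)$ whose cone is contained in $Z$. We claim that $\rho$ is one of the $\mu_k$. Its cone is a finite disjoint union of cones of nodes $\mu_k$. Among these nodes choose one, say $\mu$, of greatest depth, and suppose that $\mu\neq\rho$. By~\eqref{eq:rules}, $\mu$ has a sibling $\mu'$ labelled by some $b_j$. The cone of $\mu'$ meets the cone of some $\mu_k$. This $\mu_k$ is not a proper descendant of $\mu'$, by the choice of $\mu$. It is not a proper ancestor of $\mu'$, since its cone would then contain that of $\mu$. So $\mu_k=\mu'$, which is impossible because their labels differ. This proves the claim.

The claim applies to all but finitely many roots. Therefore $\bv$ is sealed, and there is a $k_1\geq k_0$ such that $\mu_k$ is a root for every $k\geq k_1$. The distinct roots $\mu_{k_1},\dots,\mu_{k_1+k}$ all belong to $T(v_{j(k_1+k)})$. Hence $|v_{j(k_1+k)}|\geq k$ for all $k$, and $\bv$ is fast.
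\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
By Lemmas~\ref{lem:price}(2) and~\ref{lem:open}(2), a stream that is not fast is $\approx$-equivalent to an open stream. By Proposition~\ref{prop:least}, it lies below every stream. Together with Lemmas~\ref{lem:fastiso} and~\ref{lem:fastup}, this gives
\[
\bw\leq\bv\iff\bw\text{ is not fast, or }\bv\text{ is fast}.
\]
Put $X(\bar\bw)=\{i:\bw^i\text{ is fast}\}$. By Lemma~\ref{lem:iso},
\[
\A(\bar\bw)\lepr\A(\bar\bv)\iff\pi X(\bar\bw)\subseteq X(\bar\bv)\text{ for some }\pi\in G.
\]
The stream $(a_0\cdots a_s)_{s\in\Nb}$ is fast and the stream $(z^{s+1})_{s\in\Nb}$ is not, so every subset of $\{1,\dots,n\}$ has the form $X(\bar\bw)$. Every $\A(\bar\bw)$ is a punctual copy of $\A_{c,G}$, and by Proposition~\ref{prop:normal} these copies represent all of its degrees.
\end{proof}

\begin{corollary}
Every non-empty finite linear order, and every finite product of such orders, is isomorphic to $\PR(\A)$ for a structure $\A$ that is not punctually categorical.
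\end{corollary}

\begin{proof}
The one-element order is given by Theorem~\ref{thm:one}. For $G=\Sym(n)$, the poset $2^n/G$ is a chain with $n+1$ elements. For $G=\Sym(n_1)\times\dots\times\Sym(n_r)$, acting on a disjoint union, it is the product of chains with $n_1+1,\dots,n_r+1$ elements.
\end{proof}

\section{Further open questions}\label{sec:que}

All the posets $2^n/G$ are graded, so Theorem~\ref{thm:chains} does not cover, for example, the five-element non-modular lattice.

\begin{question}
Is every finite partial order with a least element isomorphic to some $\PR(\A)$?
\end{question}

\begin{question}
Can $\PR(\A)$ be an infinite linear order?
\end{question}

The reserve in Lemma~\ref{lem:delay} is available in every copy because a single chart generates all the charts below it. We do not know whether such generation can be avoided.

\begin{question}
Does $|\PR(\A)|=1$ imply punctual categoricity when $\A$ is relational, or more generally when $\A$ is locally finite?
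\end{question}

\end{document}
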